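\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,lmodern,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\f}{\textbf}
\newcommand{\mr}{\mathrm}
\newcommand{\mb}{\mathbf}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\bdim}{\mathbf{dim}\,}

\title{Intersection Cohomology of Cyclic Quiver Grassmannians}
\author{Claude}
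\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quiver Grassmannians for nilpotent representations of the equioriented cycle are GKM-varieties with cellular decompositions. We study the intersection cohomology of their irreducible components. We prove that the cohomology of every complex projective variety occurs as the local intersection cohomology of such a component. In particular, these varieties need not admit any stratification to which the theorem of Braden and MacPherson applies. At torus fixed points, on the other hand, odd local intersection cohomology always vanishes. We compute its Poincar\'e polynomial from tableaux on the coefficient quiver, for all nilpotent representations of the loop, and for all cycles if the representation has enough summands. In the latter case we also obtain a combinatorial criterion for rational smoothness.
\end{abstract}

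\maketitle

\section*{Introduction}

Local intersection cohomology attaches a graded vector space to every point of a variety. For Schubert varieties, the Poincar\'e polynomials of these spaces are the Kazhdan--Lusztig polynomials, and Braden and MacPherson \cite{BrM} showed how to obtain them from the moment graph of a torus action. Their theorem requires a torus stable Whitney stratification by affine spaces. In the presence of such a stratification, every point looks like a fixed point.

For a first example of the varieties we have in mind, let $x$ be a nilpotent operator on $M=\C^5$ with Jordan blocks of sizes $2,2,1$. The variety of $x$-stable planes $U\subset M$ has two irreducible components. One of them is a threefold $C$, which is desingularised by
\[
\{U_1\subset U\mid \dim U_1=1,\ xU\subseteq U_1\subseteq xM\}\longrightarrow C .
\]
This map contracts a single projective line, which lies over the point $U=xM$. Hence the local intersection cohomology at that point has Poincar\'e polynomial $1+q$. The two terms correspond to the two ways of labelling the basis vectors of $xM$ by $0$ and $1$. If we remove the block of size one, the fibre stays the same, but the polynomial drops to $(1+q)-q=1$.

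The variety of stable planes is a quiver Grassmannian for the loop. More generally, let $M$ be a nilpotent representation of the equioriented cycle $\Delta_n$, and let $\Gr_{\mb e}(M)$ be the variety of its subrepresentations of dimension vector $\mb e$. Lanini and P\"utz \cite{LP} proved that $\Gr_{\mb e}(M)$ is a GKM-variety with a cellular decomposition, and they described its moment graph. They asked to what extent the theory of Braden and MacPherson carries over, whether the local intersection cohomology has a combinatorial description, and how to recognise rationally smooth fixed points \cite[\S8.4, \S8.5]{LP}.

The aim of this paper is to address these questions. Our main result says that the singularities of these varieties, unlike their cohomology, are not of a combinatorial nature.

\smallskip
\emph{For every non-empty complex projective variety $Z$, there is a point $U$ on an irreducible component $C$ of some $\Gr_{\mb e}(M)$ with $IH^\bullet_U(C)\cong H^\bullet(Z)$.}
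\smallskip

\noindent This is Theorem~\ref{thm:universal}. It already holds for equioriented quivers of type $\tt A$, and a weaker version holds for every fixed $n$, including the loop. The points $U$ in question are in general not fixed by the torus. At the fixed points we find a replacement for Kazhdan--Lusztig polynomials, given by explicit sums over tableaux.

Intersection cohomology was understood before in those cases in which the components are affine Schubert varieties, see \cite{Lu,FLP}. We use the desingularisations of P\"utz and Reineke \cite{PR}, which extend those of Cerulli Irelli, Feigin and Reineke \cite{CFR}. For the loop we also use the Springer theory of a nilpotent operator with framing vectors. It was developed by Achar and Henderson \cite{AH} for one vector, and by Li \cite{Li} and Shoji \cite{Sh} for several. Reineke \cite{Re} showed that every projective variety is a quiver Grassmannian, and we borrow his way of linearising equations. His theorem needs wild quivers. Indeed, all quiver Grassmannians for Dynkin quivers \cite{CEFR} and for nilpotent representations of cycles have cellular decompositions.

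We now describe the content of the sections. Section~\ref{sec:tools} collects the general tools. In Section~\ref{sec:desing} we recall the desingularisations and give a linear model for them.

In Section~\ref{sec:fibres} we decompose their fibres over fixed points into cells indexed by tableaux (Theorem~\ref{thm:paving}). This proves, for all $M$, that odd local intersection cohomology vanishes at fixed points.

Section~\ref{sec:IC} contains the formulae for local and global intersection cohomology. They cover every nilpotent representation of the loop (Theorem~\ref{thm:loop}). For $n\geq2$ they cover the representations with enough summands (Theorem~\ref{thm:ample}), and we do not have a formula for the remaining ones. The criterion for rational smoothness is Corollary~\ref{cor:smooth}.

The main theorem is proved in Section~\ref{sec:universal}. We deduce that, for every $n$, some $\Gr_{\mb e}(M)$ has no torus stable Whitney stratification by affine spaces (Corollary~\ref{cor:BM}). Section~\ref{sec:special} contains examples, and Section~\ref{sec:open} some open problems.

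\section{Small Maps and Torus Actions}\label{sec:tools}

All varieties are complex and reduced, but not necessarily irreducible. Cohomology has rational coefficients. For an irreducible variety $C$, we normalise $\IC_C$ to be the constant sheaf in degree zero on the smooth locus. We write $IH^\bullet_u(C)$ for its stalk at $u$, which carries a mixed Hodge structure \cite{Sa}.

A variety is \f{rationally smooth} at $u$ if a neighbourhood of $u$ is a rational homology manifold. In this case only one irreducible component $C$ passes through $u$, and $IH^\bullet_u(C)=\Q$.

\begin{thm}\label{thm:tools}
Let $\pi:Y\to E$ be a projective morphism, with $Y$ smooth and irreducible. Set $C=\pi(Y)$ and $\mathcal Z=Y\times_EY$.
\begin{enumerate}
\item (\cite{BBD}) The complex $R\pi_*\Q$ is a direct sum of shifted simple perverse sheaves. If $\pi$ is birational onto $C$, then $\IC_C$ is a direct summand.
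\item (\cite[\S8.9]{CG}) If $\dim\mathcal Z\leq\dim Y$, then $R\pi_*\Q[\dim Y]$ is perverse. The dimension of its endomorphism algebra is the number of components of $\mathcal Z$ of dimension $\dim Y$.
\item (\cite[\S6.2]{GM}, \cite{Sa}) If the complement of the diagonal in $\mathcal Z$ has dimension less than $\dim Y$, then $R\pi_*\Q\cong\IC_C$. In particular, $IH^\bullet_u(C)\cong H^\bullet(\pi^{-1}(u))$ as mixed Hodge structures.
\end{enumerate}
\end{thm}

In the situation of (3), the map $\pi$ is called \f{small}. We also need a standard consequence of localisation.

\begin{lem}\label{lem:loc}
Let $\C^*$ act on a projective variety $F$, and let $Z$ be a union of connected components of the fixed point set. Then $\dim H^{\mr{odd}}(F)\geq\dim H^{\mr{odd}}(Z)$. Moreover, every simple subquotient of the mixed Hodge structure $H^k(Z)$ is, up to a Tate twist, a subquotient of some $H^{k'}(F)$ with $k'\equiv k \bmod 2$.
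\end{lem}
\begin{proof}
For large $K$, restriction to the fixed point set is an isomorphism on $H^K_{\C^*}$. Hence $H^K_{\C^*}(F)$ has a direct summand which is the sum of Tate twists of all $H^k(Z)$ with $k\equiv K$. By the Leray spectral sequence of the Borel construction, $H^K_{\C^*}(F)$ also has a filtration with one graded piece for each $k'\equiv K$, and this piece is a subquotient of a Tate twist of $H^{k'}(F)$.
\end{proof}

\section{Cyclic Quiver Grassmannians and their Desingularisations}\label{sec:desing}

\subsection{Notation}
Let $n\geq1$ and $\Z_n=\Z/n\Z$. A nilpotent representation of $\Delta_n$ is a finite dimensional $\Z_n$-graded space $M=\bigoplus M^{(i)}$ with a nilpotent operator $x$ of degree one. All subspaces are understood to be graded. We denote by $J(i;\ell)$ the indecomposable representation of dimension $\ell$ whose socle lies in degree $i$. A nilpotent representation $N$ is determined up to isomorphism by the dimension vectors of the spaces $x^jN$.

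Fix $M=\bigoplus_{p=1}^dJ(i_p;\ell_p)$. Let $m_{i,\ell}$ be the multiplicity of $J(i;\ell)$ in $M$, and let $L=\max\ell_p$. The $p$-th summand has a basis $b_{p,0},\dots,b_{p,\ell_p-1}$ with $xb_{p,s}=b_{p,s+1}$ and $xb_{p,\ell_p-1}=0$. We call it the $p$-th \f{segment} of the coefficient quiver.

Fix a dimension vector $\mb e$ and put $X=\Gr_{\mb e}(M)$. The torus $T=(\C^*)^{d+1}$ acts on $b_{p,s}$ by the character $\epsilon_p+s\delta$. This induces the action on $X$ studied in \cite{LP}. Its fixed points are the subrepresentations spanned by a final piece of each segment.

For a representation $N$, let $\mathcal S_N\subseteq X$ be the set of subrepresentations isomorphic to $N$.

\subsection{Towers of Grassmannians}
A \f{content} is a sequence $\mb a=(\mb a_0,\dots,\mb a_{L-1})$ of dimension vectors with sum $\mb e$. We write $\mb r_j=\mb a_j+\dots+\mb a_{L-1}$. If $\bdim N=\mb e$ and $x^LN=0$, then $N$ has the content $\mb a(N)$ given by $\mb a_j=\bdim x^jN/x^{j+1}N$. The entry $a^{(i)}_j$ then counts the summands of $N$ of length greater than $j$ which start in degree $i-j$. Thus the contents $\mb a(N)$ are exactly those with $a_{j+1}^{(i+1)}\leq a_j^{(i)}$ for all $i,j$. We call them \f{dominant}.

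\begin{defi}
For any content $\mb a$, let $Y_{\mb a}$ be the variety of chains $U_0\supseteq U_1\supseteq\dots\supseteq U_L=0$ in $M$ with
\[
\bdim U_j=\mb r_j,\qquad xU_j\subseteq U_{j+1},\qquad U_j\subseteq x^jM .
\]
The map $\pi_{\mb a}:Y_{\mb a}\to X$ sends a chain to $U_0$.
\end{defi}

\begin{lem}[cf.\ \cite{PR}]\label{lem:tower}
If $Y_{\mb a}$ is non-empty, it is a tower of Grassmann bundles with fibres
\[
\Gr\big(a_j^{(i)},\ k_j^{(i)}+r_{j+1}^{(i+1)}-r_{j+1}^{(i)}\big),\qquad\text{where } k_j^{(i)}=\sum_{\ell>j}m_{i,\ell}.
\]
If $\mathcal S_N\neq\emptyset$, then $\mathcal S_N$ is irreducible and $\pi_{\mb a(N)}$ is a desingularisation of $\ov{\mathcal S}_N$. Every irreducible component of $X$ is of the form $\ov{\mathcal S}_N$.
\end{lem}
\begin{proof}
Choose $U_{L-1},\dots,U_0$ in this order. The condition on $U_j$ is
\begin{equation}\label{eq:step}
U_{j+1}\subseteq U_j\subseteq x^{-1}(U_{j+1})\cap x^jM .
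\end{equation}
The map $x:x^jM\to x^{j+1}M$ is surjective, and its kernel has dimension vector $(k_j^{(i)})_i$. So the right hand side has constant dimension $k_j^{(i)}+r_{j+1}^{(i+1)}$ in degree $i$. This proves the first claim.

We always have $x^jU_0\subseteq U_j$. For $\mb a=\mb a(N)$, equality for all $j$ is an open condition, and it holds exactly on $\pi_{\mb a}^{-1}(\mathcal S_N)$. This open set maps isomorphically onto $\mathcal S_N$. Finally, $X$ is the union of finitely many $\mathcal S_N$.
\end{proof}

\subsection{A linear model}\label{subsec:model}
Let $V$ be a graded space of dimension $\mb e$ and let $G=\prod_i\mr{GL}(V^{(i)})$. Let $E$ be the vector space of pairs $(y,v)$, where $y$ is an operator of degree one on $V$ and $v=(v_p)_p$ with $v_p\in(V^{(i_p)})^*\subseteq V^*$. Homomorphisms $\varphi:(V,y)\to M$ correspond bijectively to tuples $v$ with $v_py^{\ell_p}=0$ for all $p$, by
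\[
\varphi(u)=\sum_p\sum_{s=0}^{\ell_p-1}v_p(y^su)\,b_{p,\ell_p-1-s}.
\]
From this formula we read off that
\begin{equation}\label{eq:depth}
\varphi(u)\in x^jM\iff v_p(y^su)=0\ \text{ for all $p$ and all } s\geq\max(\ell_p-j,0).
\end{equation}
Let $E^\circ\subseteq E$ be the open set on which the forms $v_py^s$, $s\geq0$, span $V^*$. Let $\wh X\subseteq E^\circ$ be defined by the equations $v_py^{\ell_p}=0$. Then $(y,v)\mapsto\varphi(V)$ is a principal $G$-bundle $\wh X\to X$.

Let $\Fl_{\mb a}$ be the variety of flags $V=F_0\supseteq\dots\supseteq F_L=0$ with $\bdim F_j=\mb r_j$. Consider the vector bundle
\[
\wh Y_{\mb a}=\{(F,y,v)\in\Fl_{\mb a}\times E\mid yF_j\subseteq F_{j+1},\ v_p(F_{\ell_p})=0\ \text{ for all } j,p\}
\]
over $\Fl_{\mb a}$, with its projection $\wh\pi_{\mb a}:\wh Y_{\mb a}\to E$.

\begin{lem}\label{lem:model}
The restriction of $\wh\pi_{\mb a}$ over $E^\circ$ is the base change of $\pi_{\mb a}$ along $\wh X\to X$.
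\end{lem}
\begin{proof}
Let $(F,y,v)\in\wh Y_{\mb a}$. Then $y^sF_j\subseteq F_{\ell_p}$ whenever $s\geq\ell_p-j$. Hence $v_py^{\ell_p}=0$, and $\varphi(F_j)\subseteq x^jM$ by \eqref{eq:depth}. Conversely, \eqref{eq:depth} with $j=\ell_p$ and $s=0$ shows that $\varphi(F_{\ell_p})\subseteq x^{\ell_p}M$ implies $v_p(F_{\ell_p})=0$.
\end{proof}

\section{Fibres over Torus Fixed Points}\label{sec:fibres}

Let $U\in X^T$, and let $u_p$ be the number of its basis vectors on the $p$-th segment. The \f{height} of a basis vector of $M$ is $h(b_{p,s})=s-\ell_p+u_p$. Thus $b\in U$ if and only if $h(b)\geq0$. We write $b\prec b'$ if $b$ has smaller height than $b'$, or if the heights agree and $b$ lies on a segment with smaller index.

\begin{defi}
A \f{tableau} of shape $U$ is a function $t$ from the basis vectors of $U$ to $\Z_{\geq0}$ such that $t(b)<t^+(b)$ for all $b$, where
\[
t^+(b)=\begin{cases}t(xb)&\text{if } xb\neq0,\\ \ell_p&\text{if $b$ is the end point of the $p$-th segment.}\end{cases}
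\]
It has content $\mb a$ if exactly $a_j^{(i)}$ basis vectors of degree $i$ have the label $j$. An \f{inversion} is a pair $b\prec b'$ of basis vectors of $U$ of the same degree with
\[
t(b')<t(b)<t^+(b').
\]
We set $F_{U,\mb a}(q)=\sum_tq^{\mr{inv}(t)}$, where $t$ runs over the tableaux of shape $U$ and content $\mb a$, and $\mr{inv}(t)$ is the number of inversions.
\end{defi}

The statistic resembles the count of triples in \cite{HHL}, with the lengths $\ell_p$ in the role of the basement.

\begin{thm}\label{thm:paving}
The fibre $\pi_{\mb a}^{-1}(U)$ has a cellular decomposition with one cell of dimension $\mr{inv}(t)$ for each tableau $t$ of shape $U$ and content $\mb a$.
\end{thm}
\begin{proof}
Define a cocharacter $\chi$ of $T$ by letting $\chi(z)$ act on $b=b_{p,s}$ by $z^{(d+1)h(b)+p}$. The weights increase strictly with respect to $\prec$. In particular, the fixed points of $\chi$ in $Y_{\mb a}$ are the chains of coordinate subspaces. Since $Y_{\mb a}$ is smooth and projective, the attracting sets for $z\to0$ form a cellular decomposition, and the dimension of a cell is the number of positive tangent weights at its fixed point \cite{BB}.

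The limit of a subspace for $z\to0$ is spanned by the lowest terms of its vectors. Every basis vector of $U$ has larger weight than every basis vector outside $U$. So the only subspace with limit $U$ is $U$ itself. It follows that $\pi_{\mb a}^{-1}(U)$ is the union of the cells of the fixed points lying over $U$.

To such a fixed point we attach the labels $t(b)=\max\{j\mid b\in U_j\}$. The condition $xU_j\subseteq U_{j+1}$ says that the labels increase strictly along segments. The condition $U_j\subseteq x^jM$ says that $t(b_{p,s})\leq s$, and it is enough to require this at the end points. So the fixed points over $U$ correspond to the tableaux of content $\mb a$.

By \eqref{eq:step}, the tangent weights at $t$ are the differences of the weights of $b'$ and $b$, taken over all $j$ and all pairs of basis vectors of the same degree with
\begin{equation}\label{eq:tangent}
b\in U_j\setminus U_{j+1},\qquad b'\in x^jM\setminus U_j,\qquad xb'\in U_{j+1}.
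\end{equation}
The weight is positive if and only if $b\prec b'$, and in this case $b'\in U$. The first condition gives $j=t(b)$. The other two then amount to $t(b')<j<t^+(b')$. Indeed, if $b'=b_{p,s}$ is not an end point, then $j<t(xb')\leq s+1$ already forces $b'\in x^jM$. If it is an end point, then $b'\in x^jM$ means $j<\ell_p$.
\end{proof}

Together with Theorem~\ref{thm:tools}(1) and Lemma~\ref{lem:tower}, this gives the following.

\begin{cor}\label{cor:parity}
For all $M$, all $N$ with $\mathcal S_N\neq\emptyset$ and all $U\in X^T$, the spaces $IH^\bullet(\ov{\mathcal S}_N)$ and $IH^\bullet_U(\ov{\mathcal S}_N)$ vanish in odd degrees. The polynomial
\[
P_{U,N}(q)=\sum_k\dim IH^{2k}_U(\ov{\mathcal S}_N)\,q^k
\]
is bounded coefficientwise by $F_{U,\mb a(N)}(q)$.
\end{cor}

\section{Computation of Intersection Cohomology}\label{sec:IC}

\subsection{A dimension estimate}
Let $\mathcal O$ be a $G$-orbit of pairs $(F,F')$ in $\Fl_{\mb a}\times\Fl_{\mb a}$, and let $\mathcal Z_{\mathcal O}$ be the part of $\wh Y_{\mb a}\times_E\wh Y_{\mb a}$ lying over it. Put
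\[
\eta_j^{(i)}=\dim\big((F_j+F_j')/F_j\big)^{(i)} .
\]

\begin{lem}\label{lem:dim}
The variety $\mathcal Z_{\mathcal O}$ is irreducible, and
\[
\dim\mathcal Z_{\mathcal O}-\dim\wh Y_{\mb a}\leq\sum_{i\in\Z_n}\sum_{j=1}^{L-1}\eta_j^{(i)}\big(e_i-\eta_j^{(i)}-m_{i,j}\big).
\]
If $n=1$, then $\dim\mathcal Z_{\mathcal O}-\dim\wh Y_{\mb a}=-\sum_j\eta_jm_j$, where we omit the index $i$.
\end{lem}
\begin{proof}
Let $\mathfrak n_F$ be the space of operators $y$ of degree one with $yF_j\subseteq F_{j+1}$ for all $j$. The variety $\mathcal Z_{\mathcal O}$ is a vector bundle over $\mathcal O$. Its fibre is given by $y\in\mathfrak n_F\cap\mathfrak n_{F'}$ and $v_p(F_{\ell_p}+F'_{\ell_p})=0$. Therefore
\[
\dim\mathcal Z_{\mathcal O}-\dim\wh Y_{\mb a}=(\dim\mathcal O-\dim\Fl_{\mb a})-\dim\mathfrak n_F/(\mathfrak n_F\cap\mathfrak n_{F'})-\sum_{i,j}\eta_j^{(i)}m_{i,j}.
\]
The first term is the dimension of the orbit of $F'$ under the stabiliser of $F$. In $\Gr(r,\C^e)$, the subspaces meeting a given $r$-dimensional subspace in codimension $\eta$ form a variety of dimension $\eta(r-\eta)+\eta(e-r)=\eta(e-\eta)$. Summing over $i$ and $j$ gives the inequality.

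Let $n=1$, and let $\mathfrak p,\mathfrak p'\subseteq\mathfrak{gl}(V)$ be the stabilisers of $F,F'$. The first term equals $\dim\mathfrak p/(\mathfrak p\cap\mathfrak p')$. With respect to the trace form we have $\mathfrak n_F=\mathfrak p^\perp$ and $\mathfrak n_F\cap\mathfrak n_{F'}=(\mathfrak p+\mathfrak p')^\perp$. So the second term is $\dim(\mathfrak p+\mathfrak p')/\mathfrak p$. As $\dim\mathfrak p=\dim\mathfrak p'$, the two terms cancel.
\end{proof}

\subsection{Representations with many summands}

\begin{defi}
We say that $M$ is \f{ample} for $\mb e$ if $m_{i,\ell}\geq e_i$ for all $i\in\Z_n$ and $1\leq\ell\leq L$.
\end{defi}

\begin{thm}\label{thm:ample}
Let $M$ be ample for $\mb e$. The irreducible components of $X$ are the varieties $\ov{\mathcal S}_N$, where $N$ runs over all isomorphism classes with $\bdim N=\mb e$ and $x^LN=0$. Each desingularisation $\pi_{\mb a(N)}$ is small. Hence
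\[
P_{U,N}(q)=F_{U,\mb a(N)}(q)\qquad\text{for all } U\in X^T,
\]
and the Poincar\'e polynomial of $IH^\bullet(\ov{\mathcal S}_N)$ is the product of the Gaussian binomial coefficients given by Lemma~\ref{lem:tower}.
\end{thm}
\begin{proof}
The multiplicity of $J(i;\ell)$ in $N$ is at most $e_i$, so $N$ is isomorphic to a direct summand $U$ of $M$. It satisfies $x^jU=U\cap x^jM$. For $U'$ near $U$, semicontinuity gives
\[
\bdim x^jU\leq\bdim x^jU'\leq\bdim(U'\cap x^jM)\leq\bdim(U\cap x^jM).
\]
So $U'\cong N$. Thus $\mathcal S_N$ contains a non-empty open subset of $X$, and $\ov{\mathcal S}_N$ is a component.

If $\mathcal O$ is not the diagonal, then some $\eta_j^{(i)}$ is positive, and Lemma~\ref{lem:dim} gives $\dim\mathcal Z_{\mathcal O}<\dim\wh Y_{\mb a}$. By Lemma~\ref{lem:model}, the map $\pi_{\mb a(N)}$ is small. The remaining claims follow from Theorems~\ref{thm:tools}(3) and~\ref{thm:paving}.
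\end{proof}

\begin{cor}\label{cor:smooth}
Let $M$ be ample for $\mb e$ and let $U\in X^T$. The following are equivalent:
\begin{enumerate}
\item the reduced variety $X$ is smooth at $U$;
\item $X$ is rationally smooth at $U$;
\item there is exactly one tableau of shape $U$ with dominant content.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{thm:ample}, the number of tableaux in (3) is the sum of $\dim IH^\bullet_U(C)$ over the components $C$ through $U$. Hence (1)$\Rightarrow$(2)$\Rightarrow$(3).

Assume (3). Then a single component $C=\pi_{\mb a}(Y_{\mb a})$ passes through $U$, and $\pi_{\mb a}^{-1}(U)$ is a single point $\xi$. All weights of $\chi$ on $T_\xi Y_{\mb a}$ are negative. So the points with limit $\xi$ for $z\to\infty$ form an open set which is $T$-equivariantly isomorphic to $T_\xi Y_{\mb a}$. It is mapped into the standard affine chart of $\prod_i\Gr(e_i,M^{(i)})$ around $U$. The weights of $T$ on this chart have the form $\epsilon_{p'}-\epsilon_p+k\delta$.

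The vectors $b,b'$ in \eqref{eq:tangent} lie on different segments: the conditions on $b'$ force $U_j$ and $U_{j+1}$ to agree on the segment of $b'$. Thus each weight $\alpha$ of $T_\xi Y_{\mb a}$ has the above form with $p\neq p'$, and $2\alpha,3\alpha,\dots$ are not weights of the chart. By equivariance, $\pi_{\mb a}$ is linear on the weight space of $\alpha$. It is injective there, because the fibre over $U$ is a point. So the differential of $\pi_{\mb a}$ at $\xi$ is injective. Since $\pi_{\mb a}$ is proper, it is a closed immersion over a neighbourhood of $U$, and (1) follows.
\end{proof}

\subsection{The loop}
Now let $n=1$ and let $M$ be arbitrary. Let $j_1<\dots<j_k=L$ be the distinct sizes of the Jordan blocks of $M$, and put $j_0=0$. Let $\mathfrak S_M$ be the group of permutations of $\{0,\dots,L-1\}$ which preserve each of the intervals $[j_{s-1},j_s)$. It acts on integer sequences by
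\[
(w\cdot\mb a)_j=a_{w(j)}-w(j)+j .
\]
We write $|\mb a|^2=\sum_ja_j^2$. In all sums below, the terms for which $w\cdot\mb a$ has a negative entry are omitted. Note that $\mb a(N)$ lists the columns of the Jordan type of $N$.

\begin{thm}\label{thm:loop}
Let $n=1$, let $\mathcal S_N\neq\emptyset$, and put $\mb a=\mb a(N)$. In the split Grothendieck group of semisimple complexes on $X$ we have
\[
\IC_{\ov{\mathcal S}_N}=\sum_{w\in\mathfrak S_M}\mr{sgn}(w)\,R(\pi_{w\cdot\mb a})_*\Q\,\big[\,|\mb a|^2-|w\cdot\mb a|^2\,\big].
\]
In particular, for all $U\in X^T$,
\[
P_{U,N}(q)=\sum_{w\in\mathfrak S_M}\mr{sgn}(w)\,q^{(|w\cdot\mb a|^2-|\mb a|^2)/2}\,F_{U,w\cdot\mb a}(q).
\]
\end{thm}
\begin{proof}
The first two steps follow the Springer theory of \cite{AH,Li,Sh}. For a content $\mb c$, let $\mb c^s=(c_j)_{j_{s-1}\leq j<j_s}$. Let $\beta_s$ be the sum of the entries of $\mb a^s$. We only consider contents $\mb c$ with the same sums $\beta_s$. All $w\cdot\mb a$ are of this kind.

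\emph{Step 1.} Let $\wh Y$ be the smooth variety of triples $(F,y,v)$, where $F=(F_{j_s})_{0\leq s\leq k}$ is a $y$-stable flag with $\dim F_{j_{s-1}}/F_{j_s}=\beta_s$, and $v_p(F_{\ell_p})=0$ for all $p$. Then $\wh\pi_{\mb c}$ factors as
\[
\wh Y_{\mb c}\xrightarrow{\ \sigma_{\mb c}\ }\wh Y\xrightarrow{\ \rho\ }E .
\]
Locally on the flag variety, the operators induced by $y$ on the successive quotients define a smooth map $\wh Y\to\prod_s\mathfrak{gl}_{\beta_s}$. The map $\sigma_{\mb c}$ is the base change of the product of the Springer maps $T^*\Fl_{\mb c^s}\to\mathfrak{gl}_{\beta_s}$.

For a tuple $\lambda=(\lambda^s)$ of partitions of the $\beta_s$, let $B_\lambda$ be the perverse intersection complex of the closure of the locus in $\wh Y$ on which the $s$-th quotient is nilpotent, with a Jordan type whose columns are $\lambda^s$. By \cite{BoM},
\begin{equation}\label{eq:springer}
R(\sigma_{\mb c})_*\Q[\dim\wh Y_{\mb c}]\cong\bigoplus_\lambda B_\lambda^{\oplus K_{\lambda,\mb c}},\qquad K_{\lambda,\mb c}=\prod_sK_{\lambda^s,\mb c^s},
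\end{equation}
where the $K_{\lambda^s,\mb c^s}$ are Kostka numbers. Each $\mb a^s$ is a partition, so we may view $\mb a$ as one of the tuples $\lambda$. The Jacobi--Trudi identity \cite[I.3]{Mac} says that $\sum_w\mr{sgn}(w)K_{\lambda,w\cdot\mb a}$ is $1$ for $\lambda=\mb a$ and $0$ otherwise. Putting $A_\lambda=R\rho_*B_\lambda$, we get
\begin{equation}\label{eq:alt}
A_{\mb a}=\sum_w\mr{sgn}(w)\,R(\wh\pi_{w\cdot\mb a})_*\Q[\dim\wh Y_{w\cdot\mb a}].
\end{equation}

\emph{Step 2.} We show that $A_{\mb a}$ is a simple perverse sheaf. By Lemma~\ref{lem:dim} we can apply Theorem~\ref{thm:tools}(2) to $\wh\pi_{\mb a}$. The components of top dimension correspond to the orbits $\mathcal O$ with $F_{j_s}=F'_{j_s}$ for all $s$. Such an orbit is given by one matrix over $\Z_{\geq0}$ for each $s$, with row and column sums $\mb a^s$. By the RSK correspondence there are $\sum_\lambda K_{\lambda,\mb a}^2$ of them. So \eqref{eq:springer} yields
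\[
\sum_\lambda K_{\lambda,\mb a}^2=\sum_{\lambda,\nu}K_{\lambda,\mb a}K_{\nu,\mb a}\dim\mr{Hom}(A_\lambda,A_\nu).
\]
Every $A_\lambda$ is non-zero, since the lowest cohomology sheaf of $B_\lambda$ has a non-zero global section. As $K_{\mb a,\mb a}=1$, the equality forces $\mr{End}(A_{\mb a})=\Q$. The perverse sheaf $A_{\mb a}$ is semisimple, hence simple.

\emph{Step 3.} Let $\wh C\subseteq\wh X$ be the preimage of $\ov{\mathcal S}_N$. Over $E^\circ$, the map $\wh\pi_{\mb a}$ is birational onto $\wh C$. So $\IC_{\wh C}[\dim\wh Y_{\mb a}]$ is a direct summand of $A_\lambda|_{E^\circ}$ for some $\lambda$ with $K_{\lambda,\mb a}\neq0$. If $\lambda\neq\mb a$, then the support of $B_\lambda$ is a proper closed subset of $\sigma_{\mb a}(\wh Y_{\mb a})$, and its dimension is less than $\dim\wh C$. Therefore $\lambda=\mb a$, and Step 2 gives $A_{\mb a}|_{E^\circ}=\IC_{\wh C}[\dim\wh Y_{\mb a}]$.

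Finally, $\dim\wh Y_{\mb c}=e^2-|\mb c|^2+\sum_p\mr{codim}\,F_{\ell_p}$, and the last sum only depends on the $\beta_s$. Hence \eqref{eq:alt} and Lemma~\ref{lem:model} give the pullback of the first formula to $\wh X$. It descends to $X$, because pullback along a smooth surjection with connected fibres is fully faithful on perverse sheaves, up to shift. The second formula follows from Theorem~\ref{thm:paving}.
\end{proof}

\begin{cor}
In the situation of Theorem~\ref{thm:loop}, let $\mu^s$ be the partition with columns $\mb a^s$, and let $\kappa_s$ be the number of Jordan blocks of $M$ of size at least $j_s$. Then
\[
\sum_i\dim IH^{2i}(\ov{\mathcal S}_N)\,q^i=q^{-\sum_j\binom{a_j}{2}}\prod_{s=1}^k\mathsf s_{\mu^s}(1,q,\dots,q^{\kappa_s-1}),
\]
where $\mathsf s_\mu$ denotes the Schur polynomial.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:tower}, $Y_{\mb c}$ is a tower with fibres $\Gr(c_j,\kappa_s)$ for $j\in[j_{s-1},j_s)$. The Poincar\'e polynomial of $\Gr(c,\kappa)$, multiplied by $q^{\binom c2}$, is the $c$-th elementary symmetric polynomial in $1,q,\dots,q^{\kappa-1}$. Now take global cohomology in Theorem~\ref{thm:loop} and apply the dual Jacobi--Trudi identity.
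\end{proof}

\section{Universality of Local Intersection Cohomology}\label{sec:universal}

We now turn to points which are not fixed by the torus. By Theorem~\ref{thm:ample}, our task is to find a given projective variety among the fibres of the maps $\pi_{\mb a}$ with dominant $\mb a$.

\subsection{Two constructions}
The first lemma is a variant of the argument in \cite{Re}.

\begin{lem}\label{lem:lines}
Let $Z$ be a non-empty projective variety. There are a vector space $W$ and subspaces $W_1,\dots,W_m$, with $m\geq3$ and $W_k\cap W_{k+1}=0$ for all $k$, such that
\[
Z\cong\{\Pi\in\Gr(2,W)\mid \Pi\cap W_k\neq0\ \text{ for all } k\}.
\]
For every such $\Pi$, the spaces $\Pi\cap W_k$ are lines.
\end{lem}
\begin{proof}
After a Veronese embedding, $Z$ is the zero set of quadrics in some $\Pbb(B)$. View the quadrics as linear forms on the symmetric tensors in $B\otimes B$, and let $A$ be their common kernel. Then $Z$ is isomorphic to the set of points of $\Pbb(A)$ given by tensors of rank one. A basis of the first tensor factor lets us write $\alpha\in A$ as $(f_1(\alpha),\dots,f_s(\alpha))$, with linear maps $f_i:A\to B$. Let $\Gamma_i$ be the graph of $f_i$. Take $W=A\oplus B$ and the sequence of subspaces
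\[
A,\ B,\ \Gamma_1,\ B,\ \Gamma_2,\ \dots,\ B,\ \Gamma_s .
\]
Consecutive members intersect trivially, which also implies the last claim. A plane meeting $A$ and $B$ has the form $\C\alpha\oplus\C\beta$. It meets $\Gamma_i$ if and only if $f_i(\alpha)\in\C\beta$. This holds for all $i$ exactly when $\alpha$ has rank one and $\C\beta$ is its second factor.
\end{proof}

The second lemma says that an ample representation induces all conceivable filtrations on its subrepresentations.

\begin{lem}\label{lem:realise}
Let $M$ be ample for $\mb e$. Let $(V,y)$ be a representation of dimension $\mb e$, with a filtration $V=K_0\supseteq\dots\supseteq K_L=0$ such that $yK_j\subseteq K_{j+1}$. Then there is a point $U\in X$ such that, for every content $\mb a$,
\begin{equation}\label{eq:fibre}
\pi_{\mb a}^{-1}(U)\cong\{F\in\Fl_{\mb a}\mid yF_j\subseteq F_{j+1},\ F_j\subseteq K_j\ \text{ for all } j\}.
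\end{equation}
\end{lem}
\begin{proof}
For each $i$ and $1\leq\ell\leq L$, choose the forms $v_p$ attached to the copies of $J(i;\ell)$ so that they span the annihilator of $K_\ell^{(i)}$. This is possible because $m_{i,\ell}\geq e_i$. As $y^\ell V\subseteq K_\ell$, we obtain a homomorphism $\varphi:(V,y)\to M$.

Let $1\leq j\leq L$. By \eqref{eq:depth}, $\varphi(u)\in x^jM$ if and only if $y^su\in K_\ell$ for all $\ell$ and all $s\geq\max(\ell-j,0)$. This holds for $u\in K_j$. Conversely, the case $\ell=j$, $s=0$ gives $u\in K_j$. So $\varphi^{-1}(x^jM)=K_j$. For $j=L$ this shows that $\varphi$ is injective, and we take $U=\varphi(V)$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:universal}
Let $Z$ be a non-empty projective variety. For every $n\geq1$ there are a nilpotent representation $M$ of $\Delta_n$, an irreducible component $C$ of a quiver Grassmannian $\Gr_{\mb e}(M)$ and a point $U\in C$ with the following properties.
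\begin{enumerate}
\item If $n$ is large enough, then $C$ has a small desingularisation whose reduced fibre over $U$ is isomorphic to $Z$. In particular,
\[
IH^\bullet_U(C)\cong H^\bullet(Z)
\]
as graded mixed Hodge structures.
\item For every $n$ we have $\dim IH^{\mr{odd}}_U(C)\geq\dim H^{\mr{odd}}(Z)$. Every simple subquotient of $H^k(Z)$ is, up to a Tate twist, a subquotient of some $IH_U^{k'}(C)$ with $k'\equiv k\bmod2$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose $W$ and $W_1,\dots,W_m$ as in Lemma~\ref{lem:lines}.

\emph{Step 1: a family of representations.} Let $g_1,\dots,g_m$ be a basis of $\C^m$. Put $D_k=\langle g_1,\dots,g_k\rangle$ and $k^*=2m+1-k$. Define a $\Z$-graded space $V$, concentrated in the degrees $1,\dots,2m$, by
\[
V^{(k)}=D_k,\qquad V^{(k^*)}=D_{k-1}\oplus W\qquad(1\leq k\leq m).
\]
For $u=(u_1,\dots,u_m)\in W^m$, let $y_u$ be the operator of degree one given by
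\[
D_1\hookrightarrow\dots\hookrightarrow D_m\longrightarrow D_{m-1}\oplus W\longrightarrow\dots\longrightarrow D_1\oplus W\longrightarrow W .
\]
Here the map with target $D_{k-1}\oplus W$ sends $g_k$ to $u_k$. It is the identity on $D_{k-1}$, and also on $W$ if $k<m$.

Let $N=(V,y_u)$, where the $u_k$ span a plane and any two consecutive ones are linearly independent. Reducing the grading modulo $n$, we view $N$ as a representation of $\Delta_n$. Let $\mb e$ be its dimension vector, let $L=2m$, and put
\[
M=\bigoplus_{i\in\Z_n}\bigoplus_{\ell=1}^{L}J(i;\ell)^{\oplus e_i}.
\]
By Theorem~\ref{thm:ample}, $C=\ov{\mathcal S}_N$ is an irreducible component of $\Gr_{\mb e}(M)$, and $\pi=\pi_{\mb a(N)}$ is a small desingularisation of it.

\emph{Step 2: the point $U$.} We record a sequence of $\Z$-graded subspaces $F_j\subseteq V$ by the array $F(s,c)=F_{c-s}^{(c)}$ for $s\leq c$. The conditions $F_{j+1}\subseteq F_j$ and $y_0F_j\subseteq F_{j+1}$ become
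\begin{equation}\label{eq:array}
F(s-1,c)\subseteq F(s,c),\qquad y_0F(s,c)\subseteq F(s,c+1).
\end{equation}
Let $r(s,c)$ be the rank of the map $V^{(s)}\to V^{(c)}$ in $N$, that is, the dimension of $x^{c-s}N$ in degree $c$. For $k\leq s\leq m$, the image of $V^{(s)}$ in $V^{(k^*)}$ is $D_{k-1}\oplus\langle u_k,\dots,u_s\rangle$. This gives the middle column of the following table. The right column defines an array $K$, where we put $K(s,c)=0$ for $s\leq0$.
\[
\begin{array}{l|c|c}
 & r(s,c) & K(s,c)\\ \hline
1\leq s\leq c\leq m & s & D_s\\
c=k^*,\ 1\leq s<k & s & D_s\\
c=k^*,\ s=k & k & D_{k-1}\oplus W_k\\
c=k^*,\ k<s\leq m & k+1 & V^{(c)}\\
c=k^*,\ m<s\leq c & \dim V^{(c)} & V^{(c)}
\end{array}
\]
The array $K$ satisfies \eqref{eq:array}, because the map of $y_0$ with target $V^{(k^*)}$ sends $D_k$ onto $D_{k-1}$. Also $K_0=V$ and $K_L=0$. We apply Lemma~\ref{lem:realise} to $(V,y_0)$ and $K$, and obtain a point $U\in\Gr_{\mb e}(M)$.

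\emph{Step 3: the graded flags in the fibre.} Let $Z'$ be the set of $\Z$-graded flags on the right hand side of \eqref{eq:fibre} which satisfy $\dim F(s,c)=r(s,c)$. We claim that $Z'\cong Z$.

In the first, second and last row of the table, the dimensions force $F(s,c)=K(s,c)$. By the first condition in \eqref{eq:array}, the other two rows then have the form
\[
F(k,k^*)=D_{k-1}\oplus\Lambda_k,\qquad F(s,k^*)=D_{k-1}\oplus\Pi_k\quad(k<s\leq m).
\]
Here $\Lambda_k\subseteq W_k$ is a line. For $k<m$, the plane $\Pi_k\subseteq W$ contains $\Lambda_k$ and does not depend on $s$.

Now consider the second condition in \eqref{eq:array}, for the map $V^{((k+1)^*)}\to V^{(k^*)}$. For $s=k+1$ it says $\Lambda_{k+1}\subseteq\Pi_k$. For $k+1<s\leq m$ it says $\Pi_{k+1}\subseteq\Pi_k$. All its other instances hold automatically. So the planes $\Pi_k$ coincide, and a point of $Z'$ is the same as a plane $\Pi$ together with lines $\Lambda_k\subseteq\Pi\cap W_k$ for all $k$. By Lemma~\ref{lem:lines} we have $\Lambda_k=\Pi\cap W_k$ and $Z'\cong Z$. In particular $\pi^{-1}(U)\neq\emptyset$, so $U\in C$.

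\emph{Step 4: conclusion.} If $n\geq2m$, the degrees $1,\dots,2m$ are distinct modulo $n$, and every $\Z_n$-graded subspace of $V$ is $\Z$-graded. Hence $\pi^{-1}(U)=Z'$, and (1) follows from Theorem~\ref{thm:tools}(3).

For arbitrary $n$, let $\C^*$ act on $V$ through the $\Z$-grading. This action preserves the $K_j$ and rescales $y_0$, so it induces an action on \eqref{eq:fibre}. The fixed points are the $\Z$-graded flags, and their $\Z$-graded dimensions are locally constant. Thus $Z'$ is a union of connected components of the fixed point set. As $IH^\bullet_U(C)\cong H^\bullet(\pi^{-1}(U))$, part (2) follows from Lemma~\ref{lem:loc}.
\end{proof}

\begin{rem}
In (1) we may take $M$ to be a representation of the equioriented quiver of type ${\tt A}_{2m}$. To see this, let $n>2m$ and delete the summands $J(i;\ell)$ with $\ell>i$, where $1\leq i\leq 2m$. The representation $N$ is still a direct summand of $M$. In Lemma~\ref{lem:dim}, $\eta^{(i)}_j\neq0$ implies $r_j^{(i)}\neq0$ and hence $j<i$, so $\pi$ is still small. In Lemma~\ref{lem:realise} the deleted summands are not needed, since $K_i^{(i)}=0$.
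\end{rem}

\subsection{Consequences for sheaves on moment graphs}
The theorem of Braden and MacPherson makes three assumptions on an irreducible $T$-variety \cite[\S1.1]{BrM}: every fixed point is attractive, there are finitely many one-dimensional orbits, and there is a $T$-stable Whitney stratification by affine spaces. For the components of $X$, the first holds by means of the inverse of the cocharacter $\chi$ from Theorem~\ref{thm:paving}. The second holds by \cite{LP}. The cells of \cite{LP} need not form a stratification, and we can now show that no other choice of cells repairs this.

\begin{cor}\label{cor:BM}
For every $n\geq1$ there are a quiver Grassmannian $X$ for a nilpotent representation of $\Delta_n$ and an irreducible component $C\subseteq X$ such that neither $C$ nor $X$ admits a $T$-stable Whitney stratification by affine spaces.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:universal}(2) to an elliptic curve. Then $IH^{\mr{odd}}_U(C)\neq0$. Suppose that $C$ has a stratification as in the statement. The stratum containing $U$ has Euler characteristic one, so it contains a $T$-fixed point. The cohomology sheaves of $\IC_C$ are locally constant along the strata, and this contradicts Corollary~\ref{cor:parity}. A stratification of $X$ would induce one of $C$, since $C$ would be the closure of a stratum.
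\end{proof}

\section{Special cases}\label{sec:special}

\subsection{Affine Schubert varieties}
Let $n=1$, and assume that all Jordan blocks of $M$ have the same size. Then the $\ov{\mathcal S}_N$ are Schubert varieties in the affine Grassmannian, and $\mathfrak S_M$ is the full symmetric group. Theorem~\ref{thm:loop} computes the affine Kazhdan--Lusztig polynomials which Lusztig \cite{Lu} identified with normalised Kostka--Foulkes polynomials.

\begin{ex}
Let $M$ have three blocks of size three, let $N$ be a single block of size three, and let $U=\ker x$. Then $\mb a(N)=(1,1,1)$, and each $F_{U,\mb c}$ is a $q$-multinomial coefficient. We get
\[
P_{U,N}=(1+q)(1+q+q^2)-2q(1+q+q^2)+q^3=1 .
\]
This reflects the rational smoothness of the nilpotent cone of $\mathfrak{gl}_3$.
\end{ex}

\subsection{Jordan blocks of different sizes}
At the other extreme, assume that $n=1$ and that $M$ has a block of every size up to $L$. Then $\mathfrak S_M$ is trivial and $P_{U,N}=F_{U,\mb a(N)}$. This is the case in the example from the introduction. Here is an intermediate case.

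\begin{ex}
Let $M$ have blocks of sizes $3,3,2$, and take $N$ and $U=\ker x$ as before. The group $\mathfrak S_M$ has order two, and its non-trivial element sends $(1,1,1)$ to $(0,2,1)$. A tableau is a triple of labels $(t_1,t_2,t_3)$ with $t_1,t_2\leq2$ and $t_3\leq1$.

The tableaux of content $(1,1,1)$ are $(0,2,1)$, $(1,2,0)$, $(2,0,1)$ and $(2,1,0)$, with $0,1,1,2$ inversions. Those of content $(0,2,1)$ are $(1,2,1)$ and $(2,1,1)$, with $0,1$ inversions. Hence
\[
P_{U,N}=(1+q)^2-q(1+q)=1+q .
\]
\end{ex}

\section{Open problems and further research directions}\label{sec:open}

\subsection{Longer cycles with small multiplicities}
If $n\geq2$ and $M$ is not ample, Corollary~\ref{cor:parity} is all we know about the polynomials $P_{U,N}$. They include affine Kazhdan--Lusztig polynomials, so a general answer will probably be recursive. The maps $\wh\pi_{\mb a}$ are Lusztig's convolution maps for a framed cycle. This suggests looking for a description in terms of canonical bases of tensor products.

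\subsection{What the moment graph remembers}
Theorem~\ref{thm:universal} shows that the stalks at the fixed points do not govern the other stalks. It is still possible that the polynomials $P_{U,N}$ are determined by the labelled moment graph of $\ov{\mathcal S}_N$. It would also be useful to characterise the pairs $(M,\mb e)$ for which odd local intersection cohomology vanishes at every point.

\end{document}
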